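# $SU(5)$ grand unification, vacuum decay and $W$-boson mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $SU(5)$ theory with an adjoint fermion has been argued to contain a light scalar weak triplet, described by two essentially free parameters: its mass and the shift it induces in the $W$-boson mass. We show that $SU(5)$ constrains both. An exact tree-level sum rule gives the triplet quartic coupling as minus a sum of squares, plus a term to which no operator of dimension five or less contributes. Gauge loops make the coupling more negative at lower energies, and the vacuum decays unless the triplet is heavy. For the usual cutoff, a hundred times the unification scale, we find at leading-logarithmic accuracy that the triplet is heavier than about $10^9$ GeV and shifts $M_W$ by less than $0.01$ eV. A triplet below 10 TeV requires one particular dimension-six operator, with a positive coefficient and a scale at most about 14 times the unification scale.

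## I. Introduction

Grand unification is most informative in its minimal versions, where it can tie the particle spectrum at accessible energies to physics far beyond direct reach. The Georgi–Glashow model [1] is too minimal, since its gauge couplings miss each other and its neutrinos have no mass. Bajc and Senjanović [2] repaired both defects with a single adjoint fermion. Unification then calls for two light weak triplets, a fermion $T_F$ and a scalar $T$. The correlation of their masses with the unification scale is known at three loops [3].

Senjanović and Zantedeschi [4,5] worked out the low-energy theory of the scalar. Its vacuum expectation value (VEV) shifts $M_W$, and its decays are governed by its mass $m_T$ and its mixing $\theta$ with the Higgs doublet. They found that unification allows $m_T$ up to about $10^3$ TeV, and that a shift of the size reported by CDF [6] would require $m_T\lesssim10$ TeV. CMS [7] has since found agreement with the Standard Model (SM). A triplet VEV of order GeV is still allowed [8], and the theory has been thought to leave $\theta$ free.

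In that analysis the triplet self-coupling $\lambda_T$ is an independent parameter, required to keep the potential stable at the weak scale. Can $SU(5)$ actually supply such a coupling? The triplet belongs to the multiplet that breaks $SU(5)$, so $\lambda_T$ comes from the same potential that must stabilize its color octet and singlet partners.

Some of what is needed to answer this is known. The minima of the renormalizable adjoint potential have at most two distinct eigenvalues [10], which already suggests that the triplet direction is dangerous. Gauge loops destabilize a light scalar with a small quartic coupling [11]. This effect underlies the old lower bounds on the Higgs mass [12] and early studies of gauge hierarchies [13]. For the present model, Ref. [3] relates the low-energy quartic couplings to the $SU(5)$ parameters at tree level.

What is new here, as far as we know, is a sum rule for $\lambda_T$ valid for an arbitrary adjoint potential, and the mass bound that follows from it. The sum rule fixes the sign of $\lambda_T$ even in the presence of the dimension-five operators that the model needs. The free mixing angle of Ref. [4] is thereby replaced by a prediction, $\theta<4\times10^{-7}$, unless the cutoff is close to the unification scale.

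## II. $SU(5)$ and the triplet self-coupling

We write $\Sigma$ for $24_H$, with kinetic term ${\rm Tr}(D_\mu\Sigma)^2$ and $\langle\Sigma\rangle=v_G\,{\rm diag}(1,1,1,-\tfrac32,-\tfrac32)$. With $w=5v_G/2$, the heavy gauge bosons have mass $M_X=gw$. Any invariant potential $V$ is a function of $I_k={\rm Tr}\,\Sigma^k$, $k=2,\dots,5$. Operators of dimension above four are suppressed by a cutoff $\Lambda$. We assume only that $\langle\Sigma\rangle$ is a local minimum.

It suffices to consider

$$\Sigma={\rm diag}\left(\tfrac25D+\tfrac o2,\ \tfrac25D-\tfrac o2,\ \tfrac25D,\ -\tfrac35D+\tfrac t2,\ -\tfrac35D-\tfrac t2\right).\tag{1}$$

Here $t$ and $o$ are canonically normalized components of the triplet and the octet, and $s=\sqrt{12/5}\,(D-w)$ is the singlet. Every invariant $U$ is even in $t$ and in $o$, so

$$U=U_0(D)+U_T(D)\,t^2+U_O(D)\,o^2+U_4(D)\,t^4+\dots\tag{2}$$

For the potential itself, at $D=w$,

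$$V_0'=0,\quad V_0''=\tfrac{12}5m_S^2,\quad V_T=\tfrac12m_T^2,\quad V_O=\tfrac12m_8^2,\quad V_T'=\sqrt{\tfrac35}\,\kappa,\quad V_4=\tfrac14\lambda_0,\tag{3}$$

where $\kappa$ is the coefficient of $\frac12st^2$. The singlet is the only field that couples linearly to $t^2$. Eliminating it leaves the quartic term $\frac14\lambda_Tt^4$, with

$$\lambda_T=\lambda_0-\frac{\kappa^2}{2m_S^2}.\tag{4}$$

To find the relation among these quantities, define two linear operations, both evaluated at $D=w$:

$$\dot U=U_T-\frac{5U_0'}{24w},\qquad
\mathcal D[U]=4U_4-\frac{5U_T'}{6w}+\frac{25U_0''}{288w^2}+\frac{5U_T}{4w^2}+\frac{U_O}{3w^2}-\frac{5U_0'}{12w^3}.\tag{5}$$

The first is the derivative with respect to $t^2$ at fixed $I_2$. Multiplying two expansions (2) gives

$$\mathcal D[UW]=U\,\mathcal D[W]+W\,\mathcal D[U]+4\,\dot U\dot W.\tag{6}$$

For $U$ homogeneous of degree $k$, in units $w=1$,

$$\mathcal D[U]=4U_4+\frac{5(7-2k)}{12}U_T+\frac13U_O+\frac{5k(5k-29)}{288}U_0.\tag{7}$$

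The four basic invariants give

| | $U_0$ | $U_T$ | $U_O$ | $U_4$ | $\mathcal D[U]$ from (7) | $\dot U$ |
|---|---|---|---|---|---|---|
| $I_2$ | $\frac65$ | $\frac12$ | $\frac12$ | $0$ | $0+\frac58+\frac16-\frac{19}{24}=0$ | $0$ |
| $I_3$ | $-\frac6{25}$ | $-\frac9{10}$ | $\frac35$ | $0$ | $0-\frac38+\frac15+\frac7{40}=0$ | $-\frac34$ |
| $I_4$ | $\frac{42}{125}$ | $\frac{27}{25}$ | $\frac{12}{25}$ | $\frac18$ | $\frac12-\frac9{20}+\frac4{25}-\frac{21}{100}=0$ | $\frac45$ |
| $I_5$ | $-\frac{78}{625}$ | $-\frac{27}{25}$ | $\frac8{25}$ | $-\frac38$ | $-\frac32+\frac{27}{20}+\frac8{75}+\frac{13}{300}=0$ | $-\frac{19}{20}$ |

Thus $\mathcal D$ annihilates all four, and $\dot I_2=0$. By (6), for any potential,

$$\eta\equiv\mathcal D[V]=2\sum_{k,l=3}^5\frac{\partial^2V}{\partial I_k\,\partial I_l}\,\dot I_k\dot I_l.\tag{8}$$

Inserting (3) into (5) gives a second expression,

$$\eta=\lambda_0-\sqrt{\frac5{12}}\,\frac\kappa w+\frac{5m_S^2}{24w^2}+\frac{5m_T^2}{8w^2}+\frac{m_8^2}{6w^2}.\tag{9}$$

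Using (4) and completing the square, we obtain the sum rule

$$\boxed{\ \lambda_T=\eta-\frac{m_8^2}{6w^2}-\frac{5m_T^2}{8w^2}-\frac1{2m_S^2}\left(\kappa-\sqrt{\frac5{12}}\,\frac{m_S^2}{w}\right)^2\le\eta\ }\tag{10}$$

It is exact at tree level, for any triplet mass.

The invariants of dimension at most five are $I_2$, $I_3$, $I_4$, $I_2^2$, $I_5$ and $I_2I_3$. None of them contributes to (8). Hence, **for every potential of dimension at most five, local stability of the vacuum implies $\lambda_T\le0$.** Corrections to the kinetic terms only rescale the fields and cannot change this sign.

At dimension six the independent invariants are $I_2^3$, $I_2I_4$ and $I_3^2$, since ${\rm Tr}\,\Sigma^6=\frac34I_2I_4+\frac13I_3^2-\frac18I_2^3$. Only the last one contributes:

$$V\supset\frac{c_6}{\Lambda^2}\left({\rm Tr}\,\Sigma^3\right)^2,\qquad \eta_6=\frac94\,c_6\frac{w^2}{\Lambda^2}\simeq14\,c_6\frac{v_G^2}{\Lambda^2}.\tag{11}$$

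As a check, take the renormalizable potential $V=-\frac12M^2I_2+\frac c3I_3+\frac b4I_4+\frac a4I_2^2$. Its spectrum obeys $bw^2=2(m_8^2+m_T^2)$ and $c=\frac45bw-2m_T^2/w$. At $m_T=0$, direct expansion gives

$$m_S^2=\frac{b+6a}{5}w^2,\qquad \lambda_0=\frac{b+2a}8,\qquad \kappa=\frac35\sqrt{\frac5{12}}\,(b+2a)\,w.$$

Equation (4) then yields $\lambda_T=-b/12-b^2/[6(b+6a)]$, in agreement with (10). For $a,b>0$ the coupling $\lambda_0$ is positive, and it is singlet exchange that reverses the sign.

Can threshold corrections change the conclusion? Since $\mathcal D$ is linear, Eq. (10) also applies when the loops of heavy fields are included in $V$. Each loop then adds its own term to $\eta$. We work in the $\overline{\rm MS}$ scheme and Landau gauge, at the renormalization scale $Q=M_X$.

The heavy gauge bosons contribute [11]

$$V_X=\frac{3g^4}{32\pi^2}\sum_{i\le3<j}G(\Sigma_{ii}-\Sigma_{jj}),\qquad G(u)=u^4\left(\ln\frac{u^2}{w^2}-\frac56\right).$$

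In units of $3g^4/64\pi^2$, the coefficients in (2) are $(U_0,U_T,U_O,U_4)=(12G,\frac32G'',G'',\frac1{32}G'''')$. At $u=w=1$ the first four derivatives of $G$ are $-\frac43$, $4$, $32$ and $80$. Therefore

$$\eta_X=\frac{3g^4}{64\pi^2}\left(\frac{G''''}8-\frac{5G'''}4+\frac{13G''}4-5G'\right)=-\frac{31}4\,\frac{g^4}{16\pi^2}.\tag{12}$$

Next consider $5_H$. Once the doublet mass and its cubic coupling to $T$ are tuned to be small [4], its mass matrix is $\beta(\Sigma+\frac35w)^2+\alpha(I_2-\langle I_2\rangle)$. By (6), $\alpha$ drops out of $\mathcal D$. The color triplet gives $\sum_{i\le3}f(\Sigma_{ii}+\frac35w)$, with

$$f(u)=\frac{\beta^2u^4}{32\pi^2}\left(\ln\frac{\beta u^2}{M_X^2}-\frac32\right).$$

Again in units $w=1$,

$$\eta_C=\frac{f''}8-\frac{f'}2=\frac{\beta^2}{64\pi^2}\left(3-\ln\frac\beta{g^2}\right)\le\frac{e^5}8\,\frac{g^4}{16\pi^2}.\tag{13}$$

For $0.31\le g^2\le0.36$, the sum $\eta_X+\eta_C$ is negative if $\beta\le1$, and it is below $0.009$ for every $\beta$.

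We have not computed the loops of $\Sigma$ itself, but their size is easily identified. If $V$ depends only on $I_2$, so do these loops, and $\mathcal D$ annihilates them. They are therefore proportional to $b$, $c/w$ or $v_G/\Lambda$. The first two are of order $(m_8^2+m_T^2)/w^2$, and so give perturbative corrections to the negative terms in (10). The rest is suppressed by $v_G/\Lambda$ on top of the loop factor.

Finally, the Yukawa coupling of $\Sigma$ to $24_F$ is of order $v_G/\Lambda$, because the fermion triplet and octet both lie far below the unification scale [2]. It is negligible both here and in the running below.

The prediction of light triplets was obtained for $\Lambda\simeq100\,v_G$ [2,9]. For that cutoff and $c_6\lesssim1$, the result of this section is

$$\lambda_T(M_X)\le\eta\lesssim0.01.\tag{14}$$

## III. Low energy effective theory

Below $M_X$, the potential of the triplet and the Higgs doublet $\Phi$ is

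$$V=-m_\Phi^2\Phi^\dagger\Phi+\lambda_\Phi(\Phi^\dagger\Phi)^2+m_T^2{\rm Tr}\,T^2+\lambda_T({\rm Tr}\,T^2)^2+\rho\,\Phi^\dagger\Phi\,{\rm Tr}\,T^2+\mu\,\Phi^\dagger T\Phi,\tag{15}$$

with ${\rm Tr}\,T^2=t^2/2$. The one-loop running is (see [4,14] for other normalizations)

$$16\pi^2\frac{d\lambda_T}{d\ln Q}=22\lambda_T^2-24g^2\lambda_T+12g^4+2\rho^2,\tag{16}$$

where $g$ is the $SU(2)_L$ coupling. A light octet adds another non-negative term like the last one. The right-hand side is always positive, so $\lambda_T$ decreases towards low energies. The Higgs doublet escapes this fate through its top Yukawa coupling, but the triplet has no such coupling.

A light singlet does not help. It stays in the effective theory, and the coupling that runs is then $\lambda_0$, for which (9) gives $\lambda_0\le\eta+\sqrt{5/12}\,|\kappa|/w$. Perturbativity requires $|\kappa|\lesssim\max(m_S,m_T)\ll w$, so the boundary condition is unchanged. The singlet loop adds a non-negative term to (16), and its threshold lowers the coupling further by (4). This covers the case of a singlet degenerate with the triplet, which was left aside in Ref. [4].

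We take $10^{15}\,{\rm GeV}\le M_X\le10^{16}\,{\rm GeV}$ and $m_{T_F}\le10$ TeV, as the model requires [2,4]. Since additional matter can only lower $\alpha_2^{-1}$, for $40\,m_T\le Q\le M_X$ we have

$$\alpha_2^{-1}(Q)\le29.64+\frac1{2\pi}\left(\frac{19}6\ln\frac{10^{16}\,{\rm GeV}}{M_Z}-\frac43\ln10^{12}-\frac13\ln40\right)<40.\tag{17}$$

Thus $g^2\ge g_0^2\equiv4\pi/40$. Also $g\le2/3$ throughout.

Replacing $g$ by $g_0$ in (16) lowers the right-hand side by $12(g^2-g_0^2)(g^2+g_0^2-2\lambda_T)$, which is non-negative for $\lambda_T\le g_0^2$. Dropping $\rho^2$ lowers it as well. Starting from $\lambda_T(M_X)\le\eta\le g_0^2$, the coupling therefore falls to $-0.075$ within at most $N$ e-folds, where

$$N(\eta)=\int_{-0.075}^{\eta}\frac{16\pi^2\,d\lambda}{22\lambda^2-24g_0^2\lambda+12g_0^4}
=\frac{16\pi^2}{\sqrt{120}\,g_0^2}\left[\arctan\frac{22\lambda/g_0^2-12}{\sqrt{120}}\right]_{-0.075}^{\eta}.\tag{18}$$

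Let $Q_*=M_Xe^{-N}$, and suppose that $40\,m_T\le Q_*$. Then $\lambda_T(Q_*)\le-0.075$. We now show that this makes the vacuum too short-lived. (If the coupling has already become nonperturbative at $Q_*$, the same argument applies at a higher scale.)

The decay rate is controlled by the bounce action $S_b$. By the variational principle of Ref. [15], any Euclidean configuration that tends to the vacuum at infinity, with gradient integral $K$ and potential integral $P<0$, gives

$$S_b\le\frac{K^2}{4|P|}.$$

Keep the other light fields at their VEVs, measure $t$ from its own small VEV, and choose its sign so that the induced cubic term is not positive. Take

$$t(r)=t_0\left(1+\frac{r^2}{R^2}\right)^{-3/2},\qquad t_0=\tfrac32Q_*\ge60\,m_T.\tag{19}$$

This field is far below $w$, so the effective theory applies. The $W$ mass $gt$ nowhere exceeds $Q_*$. Since $\lambda_T$ only decreases at lower scales, the renormalization-group improved potential obeys

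$$V\le\tfrac12m_T^2t^2+\tfrac14\lambda_T(Q_*)\,t^4.$$

The integrals are elementary:

$$K=\frac{3\pi^2}8t_0^2R^2,\qquad\int d^4x\,t^2=\frac{\pi^2}2t_0^2R^4,\qquad\int d^4x\,t^4=\frac{\pi^2}{20}t_0^4R^4.$$

They give $P\le-\pi^2t_0^4R^4\ell/80$, where $\ell=0.075-20m_T^2/t_0^2\ge5/72$. Consequently

$$S_b\le\frac{45\pi^2}{16\,\ell}<400.\tag{20}$$

The coefficient is only 5.5% above the value $8\pi^2/3$ for a massless field [16]. The trial action is maximal at $R^{-1}=t_0\sqrt{\ell/15}\simeq0.1\,Q_*$, so the gradient scale also lies below $Q_*$.

The expected number of bubbles in our past light cone is about $0.15\,(R_bH_0)^{-4}e^{-S_b}$ [17], where $R_b\lesssim1/m_T$ is the size of the bounce and $H_0\simeq1.4\times10^{-42}$ GeV. Already at $m_T=250$ GeV, the collider limit quoted in Ref. [4], the prefactor exceeds $e^{405}$. The vacuum would thus have decayed. The true margin is much wider: for $\eta=0.01$, the trial bubble has $(RH_0)^{-4}\gtrsim e^{475}$.

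Survival of the vacuum therefore requires

$$\boxed{\ m_T\gtrsim\frac{M_X}{40}\,e^{-N(\eta)}\ }\tag{21}$$

This result has the usual accuracy of a semiclassical calculation with one-loop running. The omitted terms shift $\ell$ by an amount of order the beta function, about $0.01$. That corresponds to roughly one unit in $N$, or a factor of about three in the bound.

## IV. Phenomenological implications

*$W$-boson mass.* The cubic term in (15) induces a triplet VEV $v_T=\mu v^2/4m_T^2$, with $v=246$ GeV, and a mixing $\theta=2v_T/v$ [4]. Triplet exchange also shifts the Higgs quartic coupling at the scale $m_T$, by $\delta\lambda=\lambda_\Phi-\lambda_{\rm SM}=\mu^2/8m_T^2$. Hence $\theta^2=2\,\delta\lambda\,v^2/m_T^2$.

We require only perturbative unitarity, $\lambda_\Phi\le4\pi/3$, so that $\delta\lambda\le4.3$. With $\alpha$, $G_F$ and $M_Z$ as inputs, the tree-level shift is

$$\delta M_W=\frac{M_W}2\,\frac{c_W^2}{c_W^2-s_W^2}\,\theta^2\lesssim\frac{3\times10^7\ {\rm GeV}^3}{m_T^2}.\tag{22}$$

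Equations (18), (21) and (22) give the following limits. The last column uses $M_X=10^{15}$ GeV, the weakest case.

| $\eta$ | $N$ | lower limit on $m_T/M_X$ | upper limit on $\delta M_W$ |
|---|---|---|---|
| $0$ | 8.0 | $8\times10^{-6}$ | $5\times10^{-4}$ eV |
| $0.01$ | 9.4 | $2\times10^{-6}$ | $7\times10^{-3}$ eV |
| $0.03$ | 12.4 | $1\times10^{-7}$ | 3 eV |
| $0.05$ | 15.8 | $3\times10^{-9}$ | 3 keV |
| $0.07$ | 19.7 | $6\times10^{-11}$ | 7 MeV |

In the regime (14),

$$m_T\gtrsim2\times10^9\ {\rm GeV},\qquad\theta\lesssim4\times10^{-7},\qquad\delta M_W\lesssim0.01\ {\rm eV}.\tag{23}$$

The limit on $\delta M_W$ is nine orders of magnitude below the present experimental uncertainty [7]. It does not depend on the outcome of any $W$-mass measurement. It refers to the scalar triplet, and leaves the small loop effect of $T_F$ untouched.

*Unification.* The lower limit in (23) lies three orders of magnitude above the upper limit of $10^3$ TeV inferred from unification in Ref. [4]. At fixed values of the other thresholds, the unification scale varies as $m_T^{-5/84}$ [2]. Raising the scalar from 1 TeV to $2\times10^9$ GeV therefore lowers this scale by a factor 2.4, and the proton lifetime by a factor of about 30. The model must recover the difference elsewhere, for instance through flavor suppression of proton decay or the gauge kinetic operator studied in Ref. [9].

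*A light triplet.* For $m_T\le10$ TeV, Eq. (21) requires $N\ge21.6$, that is $\eta\gtrsim0.08$. Allowing for the largest value of $\eta_X+\eta_C$, Eq. (11) then demands

$$c_6>0,\qquad\Lambda\lesssim14\sqrt{c_6}\;v_G.\tag{24}$$

At $\Lambda=100\,v_G$ this means $c_6\gtrsim50$. For $c_6\sim1$ it leaves a narrow range just above $10\,v_G$, the lowest cutoff usually admitted. We do not exclude that range, and we have not shown that it is viable.

With such a low cutoff, however, the gauge kinetic operator is generically large enough that unification no longer needs light triplets [9]. For coefficients of order one, a TeV scalar triplet is thus forbidden in the regime where it was predicted. Its discovery would point, within this theory, to further physics about one order of magnitude above the unification scale.

*Other models.* The sum rule makes no reference to $24_F$. It holds whenever a single real adjoint breaks $SU(5)$ and no other heavy scalar couples linearly to it. Such couplings are forbidden for $10_H$, $15_H$, $35_H$ and $45_H$ by the center of the group.

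The mass bound needs, in addition, that $T$ has no large Yukawa or cubic coupling to states far below $M_X$. With no assumption on the fermion triplet, (17) becomes $\alpha_2^{-1}<46$. Then $\eta\le0.01$ gives $N\le12.1$ and $m_T\gtrsim10^{-7}M_X$. The model of Ref. [18], in which light vector-like quarks couple strongly to the triplet, lies outside these assumptions.

## V. Summary

We have shown that the self-coupling of the scalar weak triplet in the $SU(5)$ adjoint is not a free parameter. It obeys the exact tree-level sum rule (10), which makes it non-positive in every locally stable vacuum until operators of dimension six are included.

Combined with one-loop running and the lifetime of the vacuum, the sum rule gives the lower bound (21) on the triplet mass. In the theory with an adjoint fermion and its usual cutoff, the scalar triplet is heavier than about $10^9$ GeV and has no observable effect on $M_W$. The collider phenomenology derived in Ref. [4] can be realized in this theory only under the condition (24).
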